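# Uniqueness of the 1-Cycle in Impulsive Goodwin's Oscillators: An Exact Criterion for Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The impulsive Goodwin's oscillator (IGO) is a cascade of $m$ first-order blocks under amplitude and frequency pulse modulation. Its 1-cycle is known to be unique when $m\le 10$ and the modulation functions are monotone. For every $m\ge2$, and without assuming monotonicity, we find a condition on the modulation functions that is necessary and sufficient for uniqueness at all plant parameters. It involves one exponent $\kappa_m$, which is positive exactly when $m\ge 11$ and equals $(1-\ln 2)m-\ln m+O(1)$. The same condition governs positive networks of any dimension whose loops satisfy detailed balance, with $m$ being the number of nodes on the longest simple input-output path. The optimal bound on the slope of the frequency modulation function is also found. Immediately beyond either threshold, arbitrarily many stable 1-cycles can coexist. Without detailed balance, uniqueness under monotone modulation is proved for all positive plants of order three and disproved for order ten.

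## 1. Introduction

Hormones are often secreted in pulses, and drugs are usually given in discrete doses. In both settings, a measured concentration may determine the size of a pulse and the time until the next one. The impulsive Goodwin's oscillator (IGO) [2] models such a loop as a positive linear plant under pulse-modulated feedback. Its basic regime is the 1-cycle, in which equal impulses are fired at equal intervals. Since a dosing regimen is designed by prescribing this cycle [3], it matters whether the closed loop has any others.

Churilov, Medvedev and Shepeljavyi [2] proved that the 1-cycle exists and is unique for a third-order cascade. Proskurnikov, Runvik and Medvedev [1], whose work is the closest to ours, treated cascades of any order $m$. They proved existence for all $m$, and uniqueness under monotone modulation when $m\le10$ or the impulses are sufficiently sparse. They also gave an example with $m=11$ and three unstable 1-cycles, and stated a sufficient slope condition for $m\ge11$. Subsequent papers [3–5] address design and stability. To our knowledge, none of them extends these uniqueness results.

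The present paper makes three contributions.

First, we characterize the modulation functions for which every cascade of order $m$ has a unique 1-cycle (Theorems 1 and 2). The characterization also covers all feedforward networks and all networks with reversible loops. For these plants, what matters is the length of the input-output paths and not the dimension.

Second, we find the optimal form of the slope condition (Theorem 3). This corrects the condition in [1] and shows that stable 1-cycles can coexist for every $m\ge11$.

Third, we ask whether positivity of the plant alone is enough (Theorem 4). It is enough for order three, but not for order ten.

Sections 2 and 3 describe the model and the problems. The results are stated in Section 4 and proved in Section 5. Section 6 contains the tenth-order counterexample, and two appendices contain the asymptotic estimates.

## Notation

The symbol $\triangleq$ introduces a definition, $\mathbb R_+\triangleq[0,\infty)$, and $\mathrm i$ is the imaginary unit. The simplex $\Delta_l\triangleq\{u\in\mathbb R_+^l:\sum_p u_p=1\}$ carries the measure $du=du_1\cdots du_{l-1}$, of total mass $1/(l-1)!$. Mean and variance are written $\mathbb E$ and $\operatorname{Var}$. Theorem numbers in [1] refer to its arXiv version.

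## 2. The impulsive Goodwin's oscillator

A *positive plant* of order $n$ is a system
$$\dot x=Ax,\qquad y=Cx,\qquad x\in\mathbb R^n, \tag{1}$$
together with an input column $B$. Here $A$ is Hurwitz and Metzler, $B$ and $C$ are nonnegative, and the impulse response $h(t)\triangleq Ce^{tA}B$ is not identically zero. Then $h(t)>0$ for all $t>0$. The loop is closed by
$$x(t_k^+)=x(t_k^-)+F(y(t_k^-))B,\qquad t_{k+1}=t_k+\Phi(y(t_k^-)). \tag{2}$$
Throughout, the modulation functions are continuous on $\mathbb R_+$ and satisfy
$$0<F_1\le F\le F_2,\qquad 0<\Phi_1\le\Phi\le\Phi_2 \tag{3}$$
for some constants. The pair $(F,\Phi)$ is called *standard* if $F$ is non-increasing and $\Phi$ is non-decreasing.

The plant in [1] is the *cascade* of order $m\geq2$:
$$\dot x_1=-a_1x_1,\qquad \dot x_i=g_{i-1}x_{i-1}-a_ix_i\quad(2\le i\le m),\qquad y=x_m,$$
with $a_i,g_i>0$ and $B=(1,0,\dots,0)^\top$. Its transfer function is $\bar g/\prod_i(s+a_i)$, where $\bar g\triangleq g_1\cdots g_{m-1}$.

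The graph of a positive plant has an arc $j\to i$ whenever $i\ne j$ and $A_{ij}>0$. The *depth* of the plant is the largest number of nodes on a simple path from a node with $B_j>0$ to a node with $C_i>0$.

The plant is *block-reversible* if there are weights $\pi_i>0$ such that $\pi_iA_{ij}=\pi_jA_{ji}$ whenever $i$ and $j$ belong to the same strongly connected component. This holds automatically if the graph has no simple cycle with three or more nodes, because each component is then a bidirected tree. Cascades, feedforward networks, and mammillary and catenary compartmental models are therefore block-reversible.

## 3. Problem formulation: uniqueness of the 1-cycle

A 1-cycle corresponds to a nonnegative fixed point of the return map
$$Q(x)=e^{\Phi(Cx)A}\bigl(x+F(Cx)B\bigr).$$
The cycle is orbitally stable if the Jacobian of $Q$ at that point is Schur stable [6, Theorem 3].

A fixed point is determined by its output $y$ through $x=F(y)(e^{-\Phi(y)A}-I)^{-1}B$. Thus, as in [1,2], the 1-cycles are in bijection with the roots of the equation of periods
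$$y=F(y)\,r(\Phi(y)),\qquad r(\xi)\triangleq C(e^{-\xi A}-I)^{-1}B=\sum_{j\ge1}h(j\xi). \tag{4}$$
By (3), the right-hand side lies between two positive constants. Hence a root exists and all roots are positive. The root is unique if the pair $(F,\Phi)$ is standard and $r$ is non-increasing.

**Problem A.** *For which pairs $(F,\Phi)$ is the 1-cycle unique for all cascades of order $m$?*

**Problem B.** *How steep may $\Phi$ be, for a given gain $\bar g$, without losing uniqueness?*

**Problem C.** *Does the uniqueness theorem for orders up to ten hold for arbitrary positive plants?*

## 4. Main Results

### Problem A: An exact criterion

For $x>0$, define
$$S_m(x)\triangleq\sum_{j\ge1}(jx)^{m-1}e^{-jx},\qquad E_m(x)\triangleq\frac{xS_m'(x)}{S_m(x)},\qquad \kappa_m\triangleq\sup_{x>0}E_m(x).$$

**Theorem 1.** *Let $m\ge2$, and let $F,\Phi$ be continuous functions satisfying (3). The following statements are equivalent.*

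*(a) The 1-cycle is unique for every cascade of order $m$.*

*(b) The 1-cycle is unique for every block-reversible plant of depth at most $m$, whatever its order.*

*(c) The functions $\Phi$ and*
$$G(y)\triangleq\frac{y}{F(y)\,\Phi(y)^{\kappa_m}}$$
*are non-decreasing, and there is no interval of positive length on which both are constant.*

**Theorem 2.** *The sequence $\kappa_m$ is non-decreasing. It is negative for $m\le10$ and positive for $m\ge11$. Furthermore, $\kappa_m\le(1-\ln2)(m-1)$ and*
$$\kappa_m=(1-\ln2)(m-1)-\ln\bigl((m-1)\ln2\bigr)-1+o(1),\qquad m\to\infty. \tag{5}$$

If $m\le10$, every standard pair satisfies (c). The uniqueness theorem for $m\le10$ [1, Theorem 2] therefore extends to block-reversible plants of any order with depth at most ten. Even for cascades, (c) is less restrictive than the hypothesis of that theorem, since it allows $F$ to increase.

For a locally absolutely continuous standard pair and any $m$, condition (c) reads
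$$\kappa_m\,\frac{y\Phi'(y)}{\Phi(y)}+\frac{yF'(y)}{F(y)}\le1\quad\text{for almost all }y>0. \tag{6}$$

### Problem B: The optimal slope bound

Following [1], put $\Psi_k(x)\triangleq\sum_{j\ge1}j^k(jx-k)e^{-jx}$, so that
$$S_m'(x)=-x^{m-2}\Psi_{m-1}(x). \tag{7}$$
The function $\Psi_{m-1}$ is positive near zero and for $x\ge m-1$. For $m\ge11$, it also takes negative values, by Theorem 2. Hence we may define
$$K_m\triangleq\frac{(m-1)!}{\max_{x>0}\bigl(-\Psi_{m-1}(x)\bigr)}\in(0,\infty).$$

**Theorem 3.** *Let $m\ge11$.*

*(a) Consider a cascade of order $m$ and a standard pair with $\Phi$ locally absolutely continuous. The 1-cycle is unique if*
$$\bar g\,F(y)\,\Phi(y)^{m-2}\,\Phi'(y)\le K_m\quad\text{for almost all }y>0. \tag{8}$$

*(b) Let $N\ge2$ and $K>K_m$. There are a cascade of order $m$ and a smooth standard pair that satisfy (8) with $K$ in place of $K_m$ and have at least $N$ orbitally stable 1-cycles. The same is true for (6) with any $\theta<\kappa_m$ in place of $\kappa_m$.*

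*(c) As $m\to\infty$, $K_m^{1/m}\sim2\pi\sqrt{m/\ln m}$.*

### Problem C: Arbitrary positive plants

**Theorem 4.** *(a) For every positive plant of order at most three and every standard pair, the 1-cycle is unique.*

*(b) There is a positive plant of order ten and depth five with the following property. For every $N$, some smooth standard pair produces at least $N$ orbitally stable 1-cycles.*

Thus the answer to Problem C is negative, and block-reversibility cannot be omitted from Theorem 1.

### Discussion

Condition (6) is easy to test for a Hill function $\Phi(y)=\Phi_1+(\Phi_2-\Phi_1)y^p/(y_0^p+y^p)$. For $m\ge11$, maximizing $y\Phi'/\Phi$ gives the condition
$$\kappa_m\,p\,\frac{\sqrt{\Phi_2}-\sqrt{\Phi_1}}{\sqrt{\Phi_2}+\sqrt{\Phi_1}}\le1 .$$
It is sufficient for statements (a) and (b) of Theorem 1 whenever $F$ is non-increasing. It is also necessary when $F$ is constant. As an illustration, $\kappa_{11}\approx0.01$, so at order eleven a second 1-cycle requires a Hill exponent of roughly $100$ or more.

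Theorem 3 of [1] asserts uniqueness under the condition $\bar gF(0)\Phi'\le C_m$, where $C_m=(2\pi)^m/(2(m-1)\zeta(m))$. That statement needs a correction. The substitution $A\to A/c$, $\Phi\to c\Phi$ leaves $Q$ unchanged but multiplies $\bar g\Phi'$ by $c^{2-m}$. Hence any smooth example with several 1-cycles and bounded $\Phi'$ satisfies the stated bound once $c$ is large. The cause is a factor $\xi^{m-2}$ missing from the estimate of $r'(\xi)$. With this factor restored, the argument of [1] yields (8) with the constant $C_m$. The optimal constant is much larger: $C_m^{1/m}\to2\pi$, whereas $K_m^{1/m}\to\infty$.

## 5. Proofs and Auxiliary Results

We use two facts from [1, Appendix B]. The first is that
$$\Psi_9(x)>0\quad\text{for all }x>0, \tag{9}$$
whose proof there includes a numerical root computation. It is needed only to show that $\kappa_m<0$ for $m\le10$. The second is the expansion
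$$\frac{\Psi_k(x)}{k!}=\sum_{l\in\mathbb Z}\frac{x-2\pi\mathrm ikl}{(x+2\pi\mathrm il)^{k+2}},\qquad k\ge1,\ x>0. \tag{10}$$

We also use the convolution formula for exponentials. For $\nu_p\in\{0,1,\dots\}$, the inverse Laplace transform of $\prod_{p=1}^l(s+\alpha_p)^{-1-\nu_p}$ is
$$t^{l-1}\int_{\Delta_l}e^{-t\sum_p\alpha_pu_p}\prod_{p=1}^l\frac{(tu_p)^{\nu_p}}{\nu_p!}\,du. \tag{11}$$
In particular, a cascade of order $m$ has
$$r(\xi)=\bar g\int_{\Delta_m}a(u)^{1-m}S_m(a(u)\xi)\,du,\qquad a(u)\triangleq\sum_ia_iu_i. \tag{12}$$
If all the rates equal $a$, this reduces to $r(\xi)=\bar g\,a^{1-m}S_m(a\xi)/(m-1)!$.

### 5.1 Lemmas and proofs of Theorems 1 and 2

The first lemma extends (12) to networks. Its path expansion is a standard tool for loop-erased walks [7, Chapter 9]. Related mixture representations for reversible Markov chains appear in [8,9].

**Lemma 1.** *For a block-reversible plant of depth at most $m$, there is a nonzero, possibly infinite, measure $\mu\ge0$ on $(0,\infty)$ such that*
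$$h(t)=t^{m-1}\int e^{-at}\mu(da),\qquad r(\xi)=\int a^{1-m}S_m(a\xi)\,\mu(da).$$

**Proof.** *Step 1.* For a set of nodes $V$, let $R^V(s)\triangleq(sI-A_V)^{-1}$, where $A_V$ is the corresponding principal submatrix. Each $A_V$ is Hurwitz and Metzler. For distinct $i,j\in V$, block elimination gives
$$R^V_{ij}=R^V_{jj}\sum_{k\in V\setminus\{j\}}R^{V\setminus\{j\}}_{ik}A_{kj}.$$
Iterating this identity, we obtain
$$(sI-A)^{-1}_{ij}=\sum_{v}\ \prod_{p=1}^{l-1}A_{v_{p+1}v_p}\ \prod_{p=1}^{l}R^{V_p}_{v_pv_p}(s).$$
The sum is over the simple paths $j=v_1\to\dots\to v_l=i$, and $V_p$ consists of all nodes other than $v_1,\dots,v_{p-1}$.

*Step 2.* By the block-triangular form of $A_{V_p}$, the entry $R^{V_p}_{v_pv_p}$ depends only on the strongly connected component of $v_p$ within $V_p$. That component lies inside a component of the whole graph. Its matrix therefore becomes symmetric after conjugation by $\operatorname{diag}(\sqrt{\pi_i})$, which preserves the diagonal entries of the resolvent.

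By the spectral theorem, $R^{V_p}_{v_pv_p}(s)$ is a convex combination of functions $(s+\alpha)^{-1}$ with $\alpha>0$. Consequently, $C(sI-A)^{-1}B$ is a nonnegative combination of products $\prod_{p=1}^l(s+\alpha_p)^{-1}$ with $l\le m$.

*Step 3.* By (11), each product is the transform of $t^{l-1}$ times a mixture of decaying exponentials. If $l<m$, write
$$t^{l-1}=t^{m-1}\int_0^\infty\frac{b^{m-l-1}e^{-bt}}{(m-l-1)!}\,db .$$
This proves the formula for $h$. Summing it over $t=j\xi$ gives the formula for $r$. $\square$

**Lemma 2.** *Under the assumptions of Lemma 1, $\xi^{-\kappa_m}r(\xi)$ is strictly decreasing.*

**Proof.** Termwise differentiation gives
$$E_m(x)=m-1-\frac{S_{m+1}(x)}{S_m(x)}\le m-1-x. \tag{13}$$
Hence $\kappa_m$ is finite, and the analytic function $E_m$ is not constant. It follows that $E_m<\kappa_m$ except at isolated points. Thus $\xi^{-\kappa_m}S_m(a\xi)$ is strictly decreasing for each $a>0$. Now integrate against $a^{1-m}\mu(da)$. $\square$

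#### Proof of Theorem 1

(c)⇒(b). Equation (4) can be written as
$$G(y)\cdot\frac{\Phi(y)^{\kappa_m}}{r(\Phi(y))}=1.$$
Both factors are positive for $y>0$, and both are non-decreasing by (c) and Lemma 2. Between any two distinct points, at least one of them increases strictly. Hence the root is unique.

(b)⇒(a). A cascade of order $m$ is block-reversible and has depth $m$.

(a)⇒(c). For the cascade with all rates equal to $a$, equation (4) becomes
$$U_a(y)\triangleq\frac{y}{F(y)S_m(a\Phi(y))}=\frac{\bar g\,a^{1-m}}{(m-1)!}.$$
As $\bar g$ varies, the right-hand side takes every positive value. By (a), the continuous function $U_a$ is injective. It vanishes only at $y=0$, so it is strictly increasing. This holds for every $a>0$.

Suppose that $0<y_1<y_2$ and $\Phi(y_1)>\Phi(y_2)$. Since $S_m(x)\sim x^{m-1}e^{-x}$ at infinity, $U_a(y_1)/U_a(y_2)\to\infty$ as $a\to\infty$. This contradicts the monotonicity of $U_a$. Hence $\Phi$ is non-decreasing.

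Next, fix $\theta<\kappa_m$ and choose $0<x_0<x_1$ such that $E_m>\theta$ on $[x_0,x_1]$. Let $0<y_1<y_2$ satisfy $\Phi(y_2)/\Phi(y_1)\le x_1/x_0$, and take $a=x_0/\Phi(y_1)$. Then
$$\frac{S_m(a\Phi(y_2))}{S_m(a\Phi(y_1))}\ge\left(\frac{\Phi(y_2)}{\Phi(y_1)}\right)^{\theta}.$$
Together with $U_a(y_1)<U_a(y_2)$, this shows that $y/(F(y)\Phi(y)^\theta)$ is larger at $y_2$ than at $y_1$. By uniform continuity of $\ln\Phi$, every compact interval splits into finitely many such pieces. Hence $y/(F\Phi^\theta)$ is increasing. Letting $\theta\uparrow\kappa_m$ shows that $G$ is non-decreasing.

Finally, if $\Phi$ and $G$ were both constant on an interval, then $U_a$ would be constant there too, which is impossible. $\square$

#### Proof of Theorem 2

Apply Lemma 2, with depth bound $m+1$, to the cascade of order $m$ with unit rates. It shows that $x^{-\kappa_{m+1}}S_m(x)$ decreases. Hence $\kappa_m\le\kappa_{m+1}$.

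By (7) and (9), $E_{10}<0$ everywhere. Convergence of Riemann sums gives $xS_m(x)\to(m-1)!$ as $x\to0$. By (13), $E_m$ therefore tends to $-1$ at zero and to $-\infty$ at infinity. Thus $\kappa_{10}<0$.

At $x=8.6$, we have
$$-e^{x}\Psi_{10}(x)=1.4-\sum_{j\ge2}j^{10}(jx-10)e^{-(j-1)x}>1.4-1.3574-0.0317-0.0002>0.$$
The three subtracted numbers bound the term $j=2$, the term $j=3$, and the sum over $j\ge4$. Hence $\kappa_{11}>0$, and $\kappa_m>0$ for all $m\ge11$. The upper bound and (5) are proved in Appendix A. $\square$

### 5.2 A lemma and proof of Theorem 3

**Lemma 3.** *Suppose that a positive plant has $r'(\xi_0)>0$, and let $N\ge2$ and $\varepsilon>0$. There is a smooth standard pair with $F\equiv1$ that produces at least $N$ orbitally stable 1-cycles and satisfies*
$$\Phi\le(1+\varepsilon)\xi_0,\qquad \Phi'\le\frac{1+\varepsilon}{r'(\xi_0)},\qquad \frac{y\Phi'}{\Phi}\le(1+\varepsilon)\frac{r(\xi_0)}{\xi_0r'(\xi_0)}.$$

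**Proof.** Choose $y_1<\dots<y_N$ close to $r(\xi_0)$. Choose a smooth function $\sigma$ that equals $y_i$ near each $y_i$, is constant on each side of $[y_1,y_N]$, and satisfies $0\le\sigma'\le1+\varepsilon/2$. Put $\Phi\triangleq r^{-1}\circ\sigma$, using the local inverse of $r$ at $\xi_0$.

The derivative $\Phi'=\sigma'/r'(\Phi)$ vanishes outside $[y_1,y_N]$. The three estimates therefore follow by continuity when the $y_i$ are close enough to $r(\xi_0)$.

Equation (4) now reads $y=\sigma(y)$, so each $y_i$ is a root. Near the corresponding fixed point, $Q$ is affine with the Schur stable Jacobian $e^{\Phi(y_i)A}$. $\square$

#### Proof of Theorem 3

(a) By (7) and (12),
$$r'(\xi)=-\bar g\,\xi^{m-2}\int_{\Delta_m}\Psi_{m-1}(a(u)\xi)\,du\le\frac{\bar g\,\xi^{m-2}}{K_m}. \tag{14}$$
Both sides are analytic, and $r'(\xi)<0$ for large $\xi$. Hence equality holds at most at isolated points.

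Suppose that $y_1<y_2$ are roots of (4), and put $\xi_i\triangleq\Phi(y_i)$. Since $F$ is non-increasing,
$$0<y_2-y_1\le F(y_2)\bigl(r(\xi_2)-r(\xi_1)\bigr).$$
In particular, $\xi_1<\xi_2$. By (14) and (8),
$$F(y_2)\bigl(r(\xi_2)-r(\xi_1)\bigr)<\frac{\bar g}{K_m}\int_{y_1}^{y_2}F\,\Phi^{m-2}\Phi'\,dy\le y_2-y_1,$$
which is a contradiction.

(b) Take the cascade with unit rates. If $\xi_0$ maximizes $-\Psi_{m-1}$, then (14) is an equality at $\xi_0$. Lemma 3 gives $\bar g\Phi^{m-2}\Phi'\le(1+\varepsilon)^{m-1}K_m$, which is less than $K$ for small $\varepsilon$.

For the second assertion, choose $\xi_0$ with $E_m(\xi_0)>\max(\theta,0)$. Since $\xi_0r'(\xi_0)/r(\xi_0)=E_m(\xi_0)$, Lemma 3 gives $\theta y\Phi'/\Phi\le1$ for small $\varepsilon$.

(c) This is proved in Appendix B. $\square$

### 5.3 Lemmas and proof of Theorem 4(a)

A third-order plant may have complex poles, and Lemma 1 is then unavailable in general. We replace the mixture representation by logarithmic convexity. The next lemma uses weights in the manner of the classical proofs of Carleman's inequality.

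**Lemma 4.** *If $t^{-5}h(t)$ is log-convex on $(0,\infty)$, then $r'(\xi)<0$ for all $\xi>0$.*

**Proof.** Put $f_j\triangleq h(j\xi)$ and $\varepsilon_j\triangleq1-j\ln(1+1/j)<1/(2j)$. Comparing the tangent and the chord of $\ln h-5\ln t$ on $[j\xi,(j+1)\xi]$ gives
$$j\xi h'(j\xi)\le jf_j\ln(f_{j+1}/f_j)+5\varepsilon_jf_j.$$
Apply the inequality $\ln z\le c_jz-1-\ln c_j$, with
$$(c_1,c_2,c_3,c_4)=(1.71,\ 1.4,\ 1.2,\ 1.1),\qquad c_j=1\ \text{ otherwise}.$$
Summing over $j$, which is legitimate because $h$ and $h'$ decay exponentially, yields
$$\xi r'(\xi)\le\sum_{j\ge1}f_j\bigl[(j-1)c_{j-1}-j(1+\ln c_j)+5\varepsilon_j\bigr].$$
For $j=1,\dots,5$, the brackets are less than $-0.002$, $-0.017$, $-0.06$, $-0.24$ and $-0.15$, respectively. For $j\ge6$, they equal $5\varepsilon_j-1<0$. $\square$

**Lemma 5.** *For $\nu\in\{0,1,2\}$, let*
$$Z_\nu(z)\triangleq\sum_{j\ge0}\frac{z^j}{(j!)^{3-\nu}\,((j+1)!)^{\nu}}.$$
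*Then $t^{\nu-3}Z_\nu(bt^3)$ is log-convex in $t>0$ for every $b\ge0$.*

**Proof.** The case $b=0$ is clear. Otherwise put $z=bt^3$, and let $J$ be a random index with probabilities proportional to the terms of $Z_\nu(z)$. Then
$$t^2\frac{d^2}{dt^2}\ln\bigl(t^{\nu-3}Z_\nu(bt^3)\bigr)=9\operatorname{Var}J-(3\,\mathbb EJ+\nu-3). \tag{15}$$

Put $c(j)\triangleq j^{3-\nu}(j+1)^\nu$ and $d(j)\triangleq c(j+1)-c(j)$. Shifting the summation index gives $\mathbb E[c(J)f(J)]=z\,\mathbb Ef(J+1)$ for every polynomial $f$. Taking $f(j)=1$, $f(j)=j$ and $f=c$, we find
$$\mathbb Ec(J)=z,\qquad \operatorname{Cov}(J,c(J))=z,\qquad \operatorname{Var}c(J)=z\,\mathbb Ed(J).$$
By the Cauchy–Schwarz inequality, $\operatorname{Var}J\ge\mathbb Ec(J)/\mathbb Ed(J)$.

The polynomial $9c(j)-(3j+\nu-3)d(j)$ equals $6j+3$ for $\nu=0$ and $4(j+1)$ for $\nu=1,2$, so it is positive. Since $d$ is increasing, Chebyshev's association inequality gives
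$$9\,\mathbb Ec(J)\ge\mathbb E\bigl[(3J+\nu-3)d(J)\bigr]\ge(3\,\mathbb EJ+\nu-3)\,\mathbb Ed(J).$$
Therefore (15) is nonnegative. $\square$

#### Proof of Theorem 4(a)

Adding decoupled states if necessary, assume that $n=3$. We first reduce the plant to rings. A ring form for third-order phase-type distributions is known [10], but a short direct argument suffices here.

*Step 1.* For $\{i,j,k\}=\{1,2,3\}$, put $d_i\triangleq-A_{ii}$ and $b_i\triangleq A_{jk}A_{kj}$. Also put $w\triangleq A_{12}A_{23}A_{31}+A_{21}A_{32}A_{13}\ge0$. Then
$$\det(sI-A)=\prod_i(s+d_i)-\sum_ib_i(s+d_i)-w.$$
The adjugate of $sI-A$ has diagonal entries $(s+d_j)(s+d_k)-b_i$ and off-diagonal entries $A_{ij}(s+d_k)+A_{ik}A_{kj}$.

Let $M$ be the Hermitian matrix with diagonal $(d_1,d_2,d_3)$ and
$$M_{23}=\sqrt{b_1},\qquad M_{13}=\sqrt{b_2},\qquad M_{12}=\mathrm i\sqrt{b_3}.$$
Denote its eigenvalues by $\lambda_1,\lambda_2,\lambda_3\in\mathbb R$. Since $M_{12}M_{23}M_{31}$ is purely imaginary,
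$$\det(sI-A)=\prod_p(s+\lambda_p)-w.$$

By the spectral theorem, each $s+d_k$ is a convex combination of the polynomials $s+\lambda_p$. Likewise, each principal minor $(s+d_j)(s+d_k)-b_i$ of $sI+M$ is a convex combination of the products $\prod_{p\ne q}(s+\lambda_p)$. Hence $C(sI-A)^{-1}B$ is a nonnegative combination of the functions
$$\frac{\prod_{p\in P}(s+\lambda_p)}{\prod_p(s+\lambda_p)-w},\qquad P\subsetneq\{1,2,3\}. \tag{16}$$

*Step 2.* Expand (16) in powers of $w$, for large $s$. If $P\ne\emptyset$, the first term is a product of one or two factors $(s+\lambda_p)^{-1}$. By (11), its inverse transform is log-convex after division by $t^5$.

The remaining terms, or all the terms if $P=\emptyset$, form a nonnegative multiple of
$$\sum_{j\ge0}w^j\prod_p(s+\lambda_p)^{-1-j-\nu_p},\qquad \nu_p\in\{0,1\},\quad \nu\triangleq\sum_p\nu_p\le2.$$
Here all $\nu_p$ vanish if $P=\emptyset$, and otherwise $\nu_p=1$ exactly for $p\notin P$. By (11), the inverse transform of this series is
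$$t^5\int_{\Delta_3}e^{-t\sum_p\lambda_pu_p}\Bigl(\prod_pu_p^{\nu_p}\Bigr)\,t^{\nu-3}Z_\nu(wu_1u_2u_3t^3)\,du.$$
The integrand is log-convex in $t$ by Lemma 5. Sums and integrals of log-convex functions are log-convex, so $t^{-5}h(t)$ is log-convex. By Lemma 4, $r$ is decreasing, and (4) has a unique root. $\square$

**Remark 1.** Weaker sufficient conditions for arbitrary positive plants follow from Yao's theorem [11], which states that $t^{1-n}f(t)$ is non-increasing for every phase-type density $f$ of order $n$.

The response $h$ is a multiple of such a density. To see this, delete the nodes from which the output cannot be reached, and scale the state by the entries of $-CA^{-1}$. Let $-\lambda$ be the spectral abscissa of $A$. Applying Yao's theorem to $A+\lambda'I$ and letting $\lambda'\uparrow\lambda$ shows that $t^{1-n}e^{\lambda t}h(t)$ is non-increasing.

Hence $\xi^{1-n}r(\xi)$ is strictly decreasing, so condition (c) of Theorem 1 with $n-1$ in place of $\kappa_m$ ensures uniqueness. Moreover, $r$ decreases for $\xi\ge(n-1)/\lambda$. The sparse-impulse condition of [1, Theorem 2] therefore extends to all positive plants, in the form $\Phi_1\ge(n-1)/\lambda$ for standard pairs.

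## 6. An example of a tenth-order positive plant with multiple 1-cycles

We now prove Theorem 4(b). Consider the ring
$$\begin{aligned}
\dot x_1&=14\,(x_{10}/10-x_1),\\
\dot x_i&=14\,(x_{i-1}-x_i),&&2\le i\le5,\\
\dot x_i&=6\,(x_{i-1}-x_i),&&6\le i\le10,
\end{aligned}$$
with $y=x_5$ and $B=(14,0,\dots,0)^\top$. Its matrix is Metzler, and it is Hurwitz because the loop gain is $1/10$. The depth is five.

The idea is that the direct response has almost died out by the next impulse. The first echo around the ring has passed through fifteen stages, which is enough to destroy the monotonicity of $r$.

By Lemma 3, it suffices to show that $r'(\xi_0)>0$ at $\xi_0=2\pi/5$. The transfer function equals $P_1+W$, where
$$P_1=\Bigl(\frac{14}{s+14}\Bigr)^5,\qquad P_2=\Bigl(\frac{6}{s+6}\Bigr)^5,\qquad W=\frac{P_1^2P_2}{10-P_1P_2}.$$
The term $P_1$ contributes $14\,S_5(14\xi)/24$ to $r(\xi)$. The inverse transform of $W$ decays exponentially, and $W(s)=O(s^{-15})$. By Poisson summation, $W$ contributes $\xi^{-1}\sum_{l\in\mathbb Z}W(2\pi\mathrm il/\xi)$. Differentiating, with $x\triangleq14\xi_0=28\pi/5$, gives
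$$-\xi_0^2r'(\xi_0)=\frac{x^5\Psi_4(x)}{24}+\frac19+2\sum_{l\ge1}\operatorname{Re}\bigl[W(5\mathrm il)\Lambda(5\mathrm il)\bigr], \tag{17}$$
where
$$\Lambda\triangleq1+\frac{sW'}{W}=1-5\alpha-\frac{50(\alpha+\beta)}{10-P_1P_2},\qquad \alpha\triangleq\frac{s}{s+14},\quad\beta\triangleq\frac{s}{s+6}.$$

*The first term.* In the series for $x^5\Psi_4(x)/24$, the term $j=1$ equals $0.02184\ldots$, and the others sum to less than $10^{-7}$. The total is less than $0.022$.

*The term $l=1$.* All quantities have rational real and imaginary parts. In particular,
$$P_1(5\mathrm i)=\Bigl(\frac{14}{221}\Bigr)^5(-104426-718525\,\mathrm i),\qquad P_2(5\mathrm i)=\Bigl(\frac{6}{61}\Bigr)^5(-27474+9475\,\mathrm i).$$
Rounded to the digits shown,
$$W(5\mathrm i)=0.012201-0.008400\,\mathrm i,\qquad \Lambda(5\mathrm i)=-2.1311-5.7091\,\mathrm i.$$
Thus this term contributes less than $-0.1478$ to (17).

*The term $l=2$.* For all $l\ge2$ we have $|10-P_1P_2|>9.98$. At $l=2$,
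$$|P_1|^2<0.1274,\qquad |P_2|<0.0361,\qquad |\alpha|<0.582,\qquad |\beta|<0.858.$$
Hence $|W|<4.61\cdot10^{-4}$ and $|\Lambda|<11.2$. The contribution is less than $0.0104$.

*The terms $l\ge3$.* Here $|P_1|^2<0.022$, $|\Lambda|<17$ and $|P_2|\le(1.2/l)^5$. Since $\sum_{l\ge3}(1.2/l)^5<0.0142$, these terms together contribute less than $0.0011$.

Adding the estimates,
$$-\xi_0^2r'(\xi_0)<0.022+0.1112-0.1478+0.0104+0.0011<0.$$
Hence $r'(\xi_0)>0$, and Theorem 4(b) follows. $\square$

## 7. Conclusions

The modulation functions that ensure a unique 1-cycle for all cascades of a given order have been characterized by a single exponent $\kappa_m$. The same characterization holds for block-reversible networks of any size, with depth in place of order. Both this criterion and the corrected slope bound are sharp, and stable 1-cycles can coexist as soon as either is relaxed.

For arbitrary positive plants under standard modulation, uniqueness holds up to order three and can fail at order ten. We have not settled the orders four to nine for plants that are not block-reversible.

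## Appendix A. Estimates of $\kappa_m$

Put $k\triangleq m-1$ and $L\triangleq k\ln2$. Let $J\ge1$ be a random index with probabilities proportional to $w_j\triangleq j^ke^{-jx}$. By (13), $E_m(x)=k-x\,\mathbb EJ$.

Since $\sum_{j\ge1}w_{j+1}\le\sum_{j\ge1}w_j$, we have $\mathbb E(1+1/J)^k\le e^x$. Jensen's inequality gives
$$\mathbb EJ\ge\frac1{e^{x/k}-1}\ge\frac kx-\frac12.$$
Also, $\mathbb EJ\ge\mathbb E[J\mid J\le2]=1+(1+e^{x-L})^{-1}$. Therefore
$$E_m(x)\le\min\Bigl\{\frac x2,\ \ k-x-\frac{x}{1+e^{x-L}}\Bigr\}.$$

The first bound gives $E_m\le k/4$ for $x\le k/2$. The second gives $E_m\le k-3x/2\le k/4$ for $k/2\le x\le L$. For $x=L+v$ with $v\ge0$, the second bound gives
$$E_m(x)\le k-L-\Bigl(v+\frac{L}{1+e^v}\Bigr). \tag{18}$$
Since $1/4<1-\ln2$, it follows that $\kappa_m\le k-L=(1-\ln2)(m-1)$.

Now let $k\to\infty$. If $v\le\frac12\ln L$, the expression in parentheses in (18) is at least $L/(1+\sqrt L)$, which eventually exceeds $\ln L+1$. If $v\ge\frac12\ln L$, put $z\triangleq1+e^v$. Then $v\ge\ln z-L^{-1/2}$ and $\ln z+L/z\ge\ln L+1$. Hence
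$$\kappa_m\le k-L-\ln L-1+o(1).$$

Conversely, at $x=L+\ln L$ we have $w_j/w_1=(j2^{1-j})^kL^{1-j}$. This ratio equals $1/L$ for $j=2$ and is at most $L^{1-j}$ for $j\ge3$. Thus $\mathbb EJ=1+L^{-1}+O(L^{-2})$, and $E_m(x)=k-L-\ln L-1+o(1)$. This proves (5). $\square$

## Appendix B. Growth of $K_m$

Put $k\triangleq m-1$ and $u\triangleq2\pi/x$. By (10),
$$D(x)\triangleq\frac{x^m\Psi_k(x)}{k!}=1+2\operatorname{Re}\sum_{l\ge1}\tau_l,\qquad \tau_l\triangleq\frac{1-\mathrm iklu}{(1+\mathrm ilu)^{m+1}}.$$
By definition, $1/K_m=\max_x\bigl(-D(x)x^{-m}\bigr)$.

Fix $c>0$, put $u_c\triangleq\sqrt{c\ln m/m}$, and let $m$ be large. For $u\ge u_c$, we have $|\tau_l|\le2mlu(1+l^2u^2)^{-m/2}$. The function $v(1+v^2)^{-m/2}$ decreases for $v\ge k^{-1/2}$. Bounding a sum by its first term plus an integral therefore gives
$$\sum_{l\ge l_0}|\tau_l|=O\bigl(\sqrt{\ln m}\;m^{(1-cl_0^2)/2}\bigr),\qquad l_0=1,2, \tag{19}$$
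uniformly in $u\ge u_c$.

*Lower bound.* If $c>1$, then (19) with $l_0=1$ shows that $D(x)>0$ for $x\le2\pi/u_c$. For any $x$, only the terms with $j<k/x$ in the series for $\Psi_k(x)$ are negative. Each has modulus at most $kx^{-k}k!$, because $t^ke^{-t}\le k!$. Hence $-D\le k^2$, and
$$K_m\ge k^{-2}(2\pi/u_c)^m.$$

*Upper bound.* Let $1/4<c<c'<1$ and $u\in[u_c,u_{c'}]$. By (19), $\sum_{l\ge2}|\tau_l|\to0$. On the other hand,
$$|\tau_1|\ge ku_c\,e^{-(m+1)u_{c'}^2/2}\to\infty.$$
The argument of $\tau_1$ is $-\arctan(ku)-(m+1)\arctan u$. It changes by more than $2\pi$ over this interval, because $m(u_{c'}-u_c)\to\infty$. Thus $D\le-1$ at some point of the interval, and
$$K_m\le(2\pi/u_c)^m.$$

Taking $m$-th roots and letting $c\to1$ in both bounds proves Theorem 3(c). $\square$
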